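# Symmetry bounds and macroscopic symmetry oscillations in strongly interacting one-dimensional mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** In few-atom simulations, the momentum distribution of a strongly repulsive one-dimensional Bose mixture follows the oscillations of its particle-exchange symmetry. We turn this correspondence into quantitative laws at large particle number $N$. For any number of components in a box, we determine all the forms that the central momentum peak can take for a given Young diagram, and obtain an explicit inequality by which its height certifies the symmetry of an unknown spin state. After a quench from the fully symmetric state, with arbitrary couplings, the peak keeps its form and is multiplied by a factor $Z(t)$. We bound $1-Z$ from both sides in terms of the fraction of boxes outside the first row of the diagram. When unlike atoms are impenetrable, the two are exactly proportional and oscillate with macroscopic, undamped amplitude. In the symmetry-breaking domain-wall quench studied previously, the relative amplitude of the symmetry oscillations is instead at most of order $1/N$.

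---

The behavior of a wave function under particle exchange sets a limit on its coherence. Identical bosons can all share one orbital, while identical fermions must occupy different ones. A mixture lies between these extremes: its spatial symmetry is labeled by a Young diagram $\lambda=(\lambda_1,\lambda_2,\dots)$, and no orbital can hold more than $\lambda_1$ particles [1]. This generalized Pauli principle gives no information on a large Tonks-Girardeau (TG) mixture in one dimension, because there the largest occupations grow at most as $\sqrt N$ [2,3].

Such mixtures nevertheless offer direct access to exchange symmetry. Their wave function separates into an orbital part and the state of a spin chain [4], and their one-body density matrix can be written in terms of cyclic permutations of the chain [5]. Finite-size calculations show that breaking the SU(2) symmetry lowers the ground-state momentum peak [6]. Musolino, Albert, Minguzzi, and Vignolo [7] proved that the momentum distribution operator commutes with the two-cycle class sum $\hat\Gamma^{(2)}$. They also found, for six atoms released from a domain wall, that the two observables oscillate almost in step. Later work examined the spin coherence encoded in the momentum tails [8] and extended the oscillations to arbitrary interaction ratios [9]. Reference [9] starts from the symmetric state and shows that its population may vanish periodically even in the thermodynamic limit. However, commutation does not relate the eigenvalues of two operators, and a sector is emptied as soon as one box out of $N$ moves. These results therefore do not fix how much symmetry a measured peak implies, or how large the oscillations of the diagram are.

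In this Letter, we answer both questions at large $N$. We first find the necessary and sufficient condition that a Young diagram imposes on the one-body density matrix at the scale $\sqrt N$. We then follow the peak and the diagram after a quench, and solve one regime in closed form. The proofs are given in the End Matter.

*Model.*— We consider $N$ bosons with a fixed number $\kappa\ge2$ of components in a box, and set $\hbar=L=1$. As in Ref. [7], we work in the strong-coupling model, so the limit of large couplings $g_{\sigma\sigma'}$ precedes the limit of large $N$. For $x_1<\dots<x_N$, the wave function is

$$\Psi=\Psi_A(x_1,\dots,x_N)\,|\chi\rangle,\qquad |\chi\rangle\in(\mathbb C^\kappa)^{\otimes N},\tag{1}$$

where $\Psi_A$ is the modulus of the free-fermion ground state. Bosonic symmetry fixes the other sectors. Mixed spin states are also allowed. The spins evolve with [4]

$$\hat H=\sum_{l=1}^{N-1}h_{l,l+1},\qquad h=-\sum_{\sigma,\sigma'}\frac{\alpha}{g_{\sigma\sigma'}}\big(|\sigma\sigma'\rangle+|\sigma'\sigma\rangle\big)\langle\sigma\sigma'|,\tag{2}$$

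where the exchange constant $\alpha$ is the same on all bonds of a box. The ratios $\alpha/g_{\sigma\sigma'}$, which set the unit of time, are held fixed as $N$ grows, and we write $\Lambda=\|h\|$. For two components with $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g$, up to a constant,

$$h_{l,l+1}=-J\hat P_{l,l+1}-b\,\sigma^z_l\sigma^z_{l+1},\qquad J=\frac{\alpha}{g_{\uparrow\downarrow}},\quad b=\frac\alpha g-\frac{\alpha}{g_{\uparrow\downarrow}},\tag{3}$$

with $\hat P_{l,l+1}$ a transposition. The SU(2) and symmetry-breaking cases of Ref. [7] are $b=0$ and $b=-J$.

*Observables and symmetry bounds.*— Let $D_i$ be the unitary map that moves the spin at site $i$ to an auxiliary slot and closes the gap in the chain. Then $D_i^\dagger D_j$ is a cyclic permutation, and the spin-summed one-body density matrix reads [5]

$$\rho(x,y)=\rho_{\rm TG}(x,y)\,\langle G_{I_xI_y}\rangle_{xy},\qquad G_{ij}=\langle\chi|D_i^\dagger D_j|\chi\rangle .\tag{4}$$

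Here $\rho_{\rm TG}$ is the single-component result. The average runs over the other $N-1$ positions $X$, with weight proportional to $\Psi_A(x,X)\Psi_A(y,X)$, and $I_x-1$ counts the positions to the left of $x$.

The momentum distribution is $n(k)=(2\pi)^{-1}\iint e^{ik(x-y)}\rho(x,y)\,dx\,dy$. Being built from permutations, its operator is block diagonal in $\lambda$. We study the central peak, that is, fixed $k$ as $N\to\infty$. For one component [3,10],

$$\rho_{\rm TG}\simeq A\sqrt N\,K(x,y),\qquad K(x,y)=\frac{(\sin\pi x\,\sin\pi y)^{1/4}}{\sqrt{2|\cos\pi x-\cos\pi y|}},\tag{5}$$

where $A=G_B(3/2)^4\simeq1.307$ and $G_B$ is the Barnes function. The eigenvalues of the integral operator $K$ are $c_r=4^{1-r}\binom{2r-2}{r-1}=1,\frac12,\frac38,\dots$ [3].

We define the spin coherence kernel $\mathcal G_N(x,y)=G_{\lceil Nx\rceil,\lceil Ny\rceil}$. For every bounded function $F$,

$$\lim_{N\to\infty}\iint F\left[\frac{\rho}{A\sqrt N}-K\,\mathcal G_N\right]dx\,dy=0\tag{6}$$

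uniformly over all spin states, however rapidly $G_{ij}$ oscillates. Since $|\mathcal G_N|\le1$, every sequence of states has a subsequence along which $\mathcal G_N$ converges weakly, i.e., against integrable functions. The limit $\mathcal G$ determines the central peak.

We say that a sequence of states has *shape* $p=(p_1\ge\dots\ge p_\kappa)$ if the measured diagram obeys $\lambda/N\to p$ in probability. The symmetry witness $\gamma^{(2)}=\langle\hat\Gamma^{(2)}\rangle$ of Ref. [7], with $\hat\Gamma^{(2)}=\sum_{i<j}\hat P_{i,j}$, then satisfies $\gamma^{(2)}/\binom N2\to\sum_rp_r^2$.

Our main result is that *a kernel $\mathcal G$ arises from states of shape $p$ if and only if*

$$\mathcal G(x,y)=\int d\mu(u)\;u(x)^\dagger u(y),\tag{7}$$

*where $\mu$ is a probability measure on the set of spinor fields*

$$\mathcal T_p=\Big\{u:[0,1]\to\mathbb C^\kappa\ \Big|\ |u(x)|\le1,\ \ M[u]\equiv\int_0^1uu^\dagger dx\le\mathrm{diag}(p)\Big\}.\tag{8}$$

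The last inequality is meant in the matrix sense. Equations (6)–(8) give every central peak compatible with a given symmetry. In particular, the exact largest limit of $\nu(k)=2\pi n(k)/(A\sqrt N)$ at shape $p$ is

$$\nu_{\max}(k;p)=\max_{u\in\mathcal T_p}\iint e^{ik(x-y)}K(x,y)\,u(x)^\dagger u(y)\,dx\,dy .\tag{9}$$

They also yield an explicit inequality, valid for every spin state:

$$\nu(k)\le\frac1N\Big\langle\lambda_1+\tfrac12\lambda_2+\tfrac38\lambda_3+\dots+c_\kappa\lambda_\kappa\Big\rangle+\epsilon_N .\tag{10}$$

Here $\epsilon_N\to0$ depends on $k$ and $\kappa$, but not on the state. The closest earlier bound that we know is $\sum_{ij}G_{ij}\le N\lambda_1$, from the theory of the random-to-random card shuffle [11]. It weights all cycles equally and involves only the first row, so it does not apply directly to $n(k)$.

For two components, Eq. (10) gives $\langle\lambda_2\rangle/N\le2(1-\nu)+o(1)$. By convexity, a measured height $\nu>3/4$ then certifies

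$$\gamma^{(2)}\Big/\tbinom N2\ \ge\ \tfrac12+8\big(\nu-\tfrac34\big)^2-o(1).$$

Little is lost in passing from Eq. (9) to Eq. (10). At $k=0$, the exact maximum exceeds $0.96$ for $p=(1,0)$ and $0.69$ for $p=(\frac12,\frac12)$, while the linear bound gives $1$ and $0.75$.

The certificate is necessarily one-sided. The field $u=0$ belongs to every $\mathcal T_p$, so a low peak alone never implies a macroscopic loss of symmetry. That conclusion requires information on the dynamics.

*Momentum distribution dynamics and macroscopic symmetry oscillations.*— We start from a fully symmetric state, which is a ground state when all couplings are equal. It may be a coherent state $z^{\otimes N}$, or the symmetric state with fixed populations $N_\sigma/N\to|z_\sigma|^2$. We let it evolve under Eq. (2) with arbitrary couplings. At every fixed time, the following limits exist and are the same for both preparations:

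$$\frac{n(k,t)}{n_{\rm TG}(k)}\to Z(t),\qquad \frac\lambda N\to p(t).\tag{11}$$

The factor $Z(t)$ is independent of $k$, and $p(t)$ is the spectrum of the one-site density matrix in the bulk of the chain. Let $\delta(t)=1-p_1(t)$ be the fraction of boxes outside the first row. Then

$$\delta\ \le\ 1-Z\ \le\ C\,\delta\,\big[1+\Lambda t+\ln(1/\delta)\big]^2,\tag{12}$$

where $C$ is an absolute constant and the right side is zero at $\delta=0$. Thus the peak recovers its full height exactly when the shape returns to a single row. This establishes the correspondence proposed in Ref. [7] at large $N$, for all couplings and any number of components.

We now take two components and $z=(1,1)/\sqrt2$, so that $\delta=p_2$. At short times,

$$p_2=2b^2t^2+O(t^3),\qquad 1-Z=3b^2t^2+O(t^3).\tag{13}$$

Any $b\neq0$ therefore moves a finite fraction of the boxes. When unlike atoms are impenetrable, $J=0$, the ratio $3/2$ holds at all times:

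$$p_2(t)=\tfrac12\sin^22bt,\qquad Z(t)=1-\tfrac32p_2(t),\qquad \frac{\mathcal C_T(t)}{\mathcal C_T(0)}\to1-\tfrac12p_2(t).\tag{14}$$

Here $\mathcal C_T\propto\sum_i(1+G_{i,i+1})$ is Tan's contact [7]. The expression for $p_2$ follows from the known transverse magnetization of the Ising chain [12]. The diagram swings periodically between one row and two equal rows, which is the largest possible range. Meanwhile, the peak falls to one quarter of its height and fully revives.

These oscillations are robust. Denoting the functions in Eq. (14) by a superscript $0$, we have for any $J\ge0$

$$|Z-Z^0|\le18Jt,\qquad|p_2-p_2^0|\le4Jt .\tag{15}$$

For $g_{\uparrow\downarrow}\gg g$, they thus persist for at least of order $g_{\uparrow\downarrow}/g$ periods.

The domain wall $|\!\uparrow\cdots\uparrow\downarrow\cdots\downarrow\rangle$ with $N_\uparrow=N_\downarrow$, used in Ref. [7], behaves differently. For $b=-J$, every even $N$, and all times,

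$$0\le\gamma^{(2)}(t)-\tfrac14N(N-4)\le3N .\tag{16}$$

The spectrum of $\hat\Gamma^{(2)}$ has width $N(N+2)/4$, so these oscillations cover at most a fraction $12/(N+2)$ of it. Moreover, for any $J$ and $b$, one has $n(k,t)-n(k,0)=o(\sqrt N)$ as long as $\Lambda t=o(N)$. This proves, for the central peak and in this time window, the quasiconstant SU(2) evolution observed numerically in Ref. [7].

*Conclusions.*— We have determined the complete large-$N$ constraint that exchange symmetry places on the central momentum peak of a TG mixture in a box. The peak height certifies the symmetry of any spin state. After a quench from the symmetric state, it tracks the first row of the Young diagram, and their joint oscillations can be macroscopic. Our analysis does not give the rate at which $\epsilon_N$ vanishes, or the long-time behavior of $Z(t)$ at generic couplings. These questions, and the extension to smooth traps, remain open.

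## End Matter

Below, $C$ and $c$ are positive constants whose values may change from line to line.

*Proof of Eq. (6).*— The difficulty is to exclude contributions from rapidly oscillating parts of $G_{ij}$. We do so with a local limit theorem for the ranks $(I_x,I_y)$; see Ref. [13] for related theorems on determinantal processes. Fix $0<x<y<1$, the case $x>y$ being symmetric, and set

$$v=\frac{\ln N}{2\pi^2},\qquad f_N(s)=\ln\big\langle e^{s_1(I_x-Nx)+s_2(I_y-Ny)}\big\rangle_{xy}.$$

The weight in Eq. (4) is proportional to

$$\prod_{l<m}(\cos\pi X_l-\cos\pi X_m)^2\prod_l\sin^2(\pi X_l)\,|\cos\pi X_l-\cos\pi x|\,|\cos\pi X_l-\cos\pi y| .$$

Thus $\rho_{\rm TG}$ and $\rho_{\rm TG}e^{f_N}$ are, up to explicit factors, averages over $\mathrm{Sp}(2N-2)$ with two Fisher-Hartwig singularities. Their root exponents are $1/2$, and their jump parameters are $0$ and $s_j/2\pi i$, respectively. Theorems 2.1 and 2.2 of Claeys *et al.* [10] give the three facts that we import:

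1. $\rho_{\rm TG}/(A\sqrt N)\to K(x,y)$ at fixed $x\ne y$.
2. $\rho_{\rm TG}\le C\sqrt N\,K(x,y)$ on the whole square. Note that $K\le C|x-y|^{-1/2}$ is integrable.
3. At fixed $x\neq y$, $f_N(s)=\frac v2(s_1^2+s_2^2)+O(1)$, uniformly for real $s$ in compact sets.

Let $N_1,N_2,N_3$ count the points $X_l$ in $(0,x)$, $(x,y)$, and $(y,1)$. Andréief's identity gives

$$\big\langle\zeta_1^{N_1}\zeta_2^{N_2}\zeta_3^{N_3}\big\rangle_{xy}=\det\mathsf Q,\qquad \mathsf Q=\sum_a\zeta_aQ_a .$$

Here $Q_a\ge0$ is the Gram matrix, on the $a$th interval, of the first $N-1$ orthonormal polynomials in $\cos\pi X$ for the one-point weight above. In particular, $\sum_aQ_a=1$.

If all $\mathrm{Re}\,\zeta_a>0$, then $\mathsf Q$ has a positive definite Hermitian part and is invertible. Taking $\zeta=(e^{s_1+s_2},e^{s_2},1)$ shows that $f_N$ is analytic for $|s_1|,|s_2|<\pi/4$. In this domain, $\mathrm{Re}f_N(s)\le f_N(\mathrm{Re}\,s)\le Cv$ and $f_N(0)=0$. The Borel-Carathéodory inequality then makes $f_N/v$ locally bounded. By fact 3 and Vitali's theorem, $f_N/v$ converges to $(s_1^2+s_2^2)/2$ together with its derivatives.

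Hence the covariance matrix of $(I_x,I_y)$ is $v[\mathbb 1+o(1)]$, and the third derivatives of $f_N$ are $O(v)$ near zero. For the mean, we use

$$O(1)=f_N(s,0)-f_N(-s,0)=2s\langle I_x-Nx\rangle_{xy}+O(vs^3).$$

Choosing $s=v^{-1/3}$ gives $\langle I_x-Nx\rangle_{xy}=O(v^{1/3})=o(\sqrt v)$, and likewise for $I_y$. Therefore $f_N(i\theta/\sqrt v)\to-|\theta|^2/2$ for every $\theta\in\mathbb R^2$.

For $a\neq a'$, set $T_{aa'}=\mathrm{Tr}\,Q_aQ_{a'}=-\mathrm{Cov}(N_a,N_{a'})\ge0$. When all $|\zeta_a|=1$,

$$|\det\mathsf Q|^2\le e^{\mathrm{Tr}(\mathsf Q^\dagger\mathsf Q-1)}=\exp\Big[-\sum_{a<a'}|\zeta_a-\zeta_{a'}|^2T_{aa'}\Big].$$

The covariance just found gives $T_{12},T_{23}=v[1+o(1)]$. It follows that $|\langle e^{i(\theta_1I_x+\theta_2I_y)}\rangle_{xy}|\le e^{-cv|\theta|^2}$ on $[-\pi,\pi]^2$.

Let $\phi_v$ be the centered Gaussian density of variance $v$. By Fourier inversion and dominated convergence, the probability of $(I_x,I_y)=(i,j)$ equals $\phi_v(i-Nx)\phi_v(j-Ny)+o(1/v)$, uniformly in $i,j$. All but an arbitrarily small part of the Gaussian mass lies on $O(v)$ lattice points. The error therefore also vanishes after summing its modulus over $i,j$.

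Since $|G_{ij}|\le1$, facts 1 and 2 now allow us to replace $\rho/(A\sqrt N)$ in Eq. (6), uniformly in the state, by

$$K(x,y)\sum_{ij}\phi_v(i-Nx)\,\phi_v(j-Ny)\,G_{ij}.$$

The smoothing length $\sqrt v/N$ tends to zero. Against any continuous compactly supported function, the sum can thus be replaced by $\mathcal G_N$. Both are uniformly bounded, so the replacement extends to the integrable function $FK$. This proves Eq. (6).

*Proof of Eq. (7): necessity.*— We first record two properties of the generators $E_{\sigma\tau}=\sum_l|\sigma\rangle\langle\tau|_l$. A highest-weight vector of weight $\lambda$ is annihilated by $E_{\sigma\tau}$ for $\sigma<\tau$. The commutation rules then give

$$\|(E_{\sigma\tau}-\delta_{\sigma\tau}\lambda_\sigma)\chi\|^2\le N\quad\text{for all }\sigma,\tau.\tag{17}$$

Consequently, the Casimir operator $Y_r=N^{-r}\sum E_{\sigma_1\sigma_2}E_{\sigma_2\sigma_3}\cdots E_{\sigma_r\sigma_1}$ takes the value $\sum_\sigma(\lambda_\sigma/N)^r+O(N^{-1/2})$ on the sector $\lambda$.

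Suppose now that a sequence of states obeys $\|(E_{\sigma\tau}/N-M_{\tau\sigma})\chi\|\to0$ for a fixed matrix $M$. Then $Y_r\to\mathrm{Tr}\,M^r$ in mean square, so the shape is the spectrum of $M$. We call this the *spectrum criterion*; for identical copies it is the theorem of Keyl and Werner [14].

By Schur-Weyl duality, the spin space is $\bigoplus_\lambda V_\lambda\otimes S_\lambda$, and permutations act only on $S_\lambda$. We may discard the coherences between different $\lambda$ and replace the state on each $V_\lambda$ by the highest-weight vector. This changes neither $G$ nor the distribution of $\lambda$.

The key step is to introduce an auxiliary bosonic state, obtained by replacing $\Psi_A$ with $1$ in Eq. (1). This turns the quasicondensate into a true condensate and leaves the spin state unchanged. The new positions are independent and uniform. The spin-summed one-body density matrix, divided by $N$, is the average of $G_{I_xI_y}$ over uniform $X$.

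This average has the same weak limit as $\mathcal G_N$. Indeed, integrating over $x$ and $y$ makes $(x,y,X)$ a sample of $N+1$ uniform points. The ranks $r\neq r'$ of $x$ and $y$ are uniformly distributed and independent of the ordered sample, whose $r$th point is $r/N+O(N^{-1/2})$ in mean square. Finally, $(I_x,I_y)$ equals $(r,r'-1)$ for $r<r'$ and $(r-1,r')$ otherwise.

We now use the weak quantum de Finetti theorem [15]. It states that, along a subsequence, the normalized $n$-body density matrices $\gamma_N^{(n)}$ of any sequence of bosonic states converge weakly-$*$ to $\int|u\rangle\langle u|^{\otimes n}d\mu(u)$ for all $n$. The probability measure $\mu$ is independent of $n$ and lives on the unit ball of the one-body space, here $L^2([0,1];\mathbb C^\kappa)$. The case $n=1$ is Eq. (7).

It remains to show that $\mu$ is supported on $\mathcal T_p$. Let $O\ge0$ be a bounded one-body operator such that $N^{-1}\sum_lO_l\to a$ in probability. Lower semicontinuity gives

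$$\int\langle u|O|u\rangle^n\,d\mu\le\lim_{N\to\infty}\mathrm{Tr}\,O^{\otimes n}\gamma_N^{(n)}=a^n .$$

Since $n$ is arbitrary, $\langle u|O|u\rangle\le a$ almost surely. We apply this to two countable families of operators.

First, let $O$ be the indicator of an interval with rational ends. Then $a$ is its length, and we obtain $|u(x)|\le1$ almost everywhere. Second, let $O=|\xi\rangle\langle\xi|$ act on the spin, with $\xi$ in a countable dense set. Equation (17) gives $a=\langle\xi|\mathrm{diag}(p)|\xi\rangle$, and we obtain $M[u]\le\mathrm{diag}(p)$.

*Proof of Eq. (7): sufficiency.*— Call a pair $(p,\mathcal G)$ attainable if it is the limit of some sequence of states. Attainable pairs form a closed set, by a diagonal argument. At fixed $p$ they also form a convex set, by mixing states. It is thus enough to attain $u(x)^\dagger u(y)$ for one $u\in\mathcal T_p$.

First, let $w(x)$ be a continuous, piecewise smooth field with $|w|=1$ and $w^\dagger w'=0$. For the product state of the spinors $w_l=w(l/N)$ and $i<j$,

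$$G_{ij}=w_i^\dagger w_j\prod_{l=i}^{j-1}w_{l+1}^\dagger w_l=w_i^\dagger w_j+O(1/N).$$

Indeed, each factor is $1+O(N^{-2})$, except for finitely many that are $1+O(1/N)$. By the spectrum criterion, the shape is the spectrum of $M[w]$.

Next, any two unit spinors $e,e'$ can be joined by such a curve. We use arcs $e\cos s+e_\perp\sin s$ with $e^\dagger e_\perp=0$, which exist because $\kappa\ge2$. Two quarter circles take $e$ to any multiple $e^{i\varphi}e$. We choose $\varphi$ to make the overlap with $e'$ real, and one more arc reaches $e'$. These curves therefore approximate in $L^2$ every unit step function, and hence every measurable unit field. So the previous conclusion holds for all $w$ with $|w|=1$.

Finally, take $u\in\mathcal T_p$ and set $\Delta=\mathrm{diag}(p)-M[u]\ge0$, whose trace is $\int(1-|u|^2)dx$. If $\Delta=0$, we are done. Otherwise, write $\Delta/\mathrm{Tr}\Delta=\sum_at_ae_ae_a^\dagger$ with unit vectors $e_a$.

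The equation $|u(x)+se_a|=1$ has real roots $s_-\le0\le s_+$, with $s_+s_-=-(1-|u(x)|^2)$. Choose $a$ with probability $t_a$, and then choose $s=s_\pm$ with zero mean. The random unit spinor $u(x)+se_a$ has mean $u(x)$ and second moment $uu^\dagger+(1-|u|^2)\Delta/\mathrm{Tr}\Delta$.

Divide $[0,1]$ into $n$ equal cells and use independent random seeds in different cells. This gives unit fields $w_n$. For bounded $F$, the quantities $\int Fw_n\,dx$ and $M[w_n]$ have means $\int Fu\,dx$ and $\mathrm{diag}(p)$, and variances $O(1/n)$. Some sequence of realizations therefore obeys $w_n\to u$ weakly and $M[w_n]\to\mathrm{diag}(p)$. Its kernels converge weakly to $u(x)^\dagger u(y)$, which completes the proof.

*Proof of Eqs. (9) and (10).*— Equation (9) follows from Eqs. (6)–(8). The maximum exists because $K$ is compact and $\mathcal T_p$ is weakly compact.

The functional in Eq. (9) equals $\mathrm{Tr}\,KR$, with $R=\sum_\sigma|e^{-ikx}u_\sigma\rangle\langle e^{-ikx}u_\sigma|$. The nonzero eigenvalues of $R$ are those of $M[u]$, and the $r$th largest is at most $p_r$. Von Neumann's trace inequality gives $\nu_{\max}\le\sum_rc_rp_r$.

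If Eq. (10) failed, block diagonality would provide states, each in a single sector, violating it by a fixed amount for arbitrarily large $N$. A subsequence of these states has a shape, in contradiction with the bound on $\nu_{\max}$.

For the lower bounds quoted in the text, take $u=(1,0)$ and $u=(\sin\pi x,\cos\pi x)$. We retain only their projections on the two leading eigenfunctions of $K$, namely $\sin^{1/4}\pi x$ and $\sin^{1/4}\pi x\,\cos\pi x$ [3]. With $B_a=\int_0^1\sin^a\pi x\,dx=\Gamma(\frac{a+1}2)/[\sqrt\pi\,\Gamma(\frac a2+1)]$, the results are

$$B_{1/4}^2/B_{1/2}>0.96,\qquad\big(B_{5/4}^2+\tfrac{20}{81}B_{1/4}^2\big)/B_{1/2}>0.69 .$$

*Proof of Eq. (11).*— As for string order parameters [16], only the ends of a long cycle matter. Let $\hat H'$ be the Hamiltonian of the shortened chain, and let the index $0$ label the auxiliary slot. For $1<i<N$,

$$D_i\hat HD_i^\dagger=\hat H'+V_i,\qquad V_i=h_{0,i-1}+h_{0,i}-h_{i-1,i}.$$

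Defining $W_i=e^{i\hat H't}e^{-i(\hat H'+V_i)t}$, we obtain for any initial state $\chi_0$

$$G_{ij}(t)=\langle D_i\chi_0|W_i^\dagger W_j|D_j\chi_0\rangle .\tag{18}$$

We use the Lieb-Robinson bound [17] in the following form. If a norm-one operator on one or two adjacent sites is evolved using only the bonds within distance $r$, the error in norm is at most $\varepsilon_r=Ce^{C\Lambda|t|-r}$.

The unitary $W_i$ is generated by $e^{i\hat H't}V_ie^{-i\hat H't}$. Integrating the bound in time shows that $W_i$ is within $\varepsilon_r$ of a unitary $W_i^{(r)}$, acting on the auxiliary spin and on the sites within distance $r$ of the cut. In the bulk, the $W_i^{(r)}$ are translates of one another and do not depend on $N$.

For a symmetric initial state, $D_i\chi_0=\chi_0$ for all $i$. Take first $\chi_0=z^{\otimes N}$. For distant $i$ and $j$, the two truncated unitaries share only the auxiliary spin, so the expectation over the chain factorizes. Letting $N\to\infty$ and then $r\to\infty$ gives $\mathcal G_N(x,y)\to Z(t)$ for all interior $x\ne y$, where

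$$Z(t)=\lim_{N\to\infty}\big\|\langle z^{\otimes(N-1)}|W_i|z^{\otimes N}\rangle\big\|^2,\qquad i=\lfloor N/2\rfloor .\tag{19}$$

The partial scalar product is a vector in the auxiliary space. The limit exists because the truncated expressions are independent of $N$ and approximate the full one within $C\varepsilon_r$. Equation (6) and the positivity of $K$ now give the first part of Eq. (11).

The same truncation shows that bulk one-site density matrices converge to a limit $\varrho(t)$, and that distant sites are uncorrelated. The spectrum criterion then gives $p(t)=\mathrm{spec}\,\varrho(t)$.

For fixed populations, the initial density matrix of any fixed number of spins converges to that of $z^{\otimes N}$, averaged over the phases of the components $z_\sigma$. The operators $W_i^\dagger W_j$, $Y_r(t)$, and $Y_r(t)^2$ are invariant under these phases. Each is approximated in norm by an average of invariant operators on a bounded number of spins. Their expectations therefore have the same limits as before.

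*Proof of Eq. (12).*— Integrating Eq. (7) with $\mathcal G=Z$ gives $Z=\int d\mu\,|\int u\,dx|^2$. By the Cauchy-Schwarz inequality, $|\int u\,dx|^2\le\|M[u]\|\le p_1$. This proves the lower bound, which also follows from Ref. [11].

For the upper bound, we use the coherent initial state and omit terms that vanish as $N\to\infty$. Set

$$\psi=D_i\chi(t),\qquad\omega=e^{-i\hat H't}z^{\otimes(N-1)},\qquad q_l=e^{-i\hat H't}\,(1-|z\rangle\langle z|)_l\,e^{i\hat H't}.$$

The $q_l$ are commuting projectors with $\prod_l(1-q_l)=|\omega\rangle\langle\omega|$. Equation (19) therefore gives

$$1-Z\le\sum_l\|q_l\psi\|^2 .$$

Truncating $W_i$ shows that $\|q_l\psi\|\le Ce^{C\Lambda t-|l-i|}$. The sites with $|l-i|>r$ thus contribute at most $C\varepsilon_r^2$.

For $|l-i|\le r$, approximate $q_l$ within $\varepsilon_r$ by a projector $q_l^{(r)}$ supported in a common window $B$ of at most $Cr$ sites. Let $\Pi$ project every spin of $B$ on a leading eigenvector of $\varrho(t)$. Each spin fails this test with probability $\delta$, in both $\psi$ and $\omega$. Hence $\|(1-\Pi)\psi\|$ and $\|(1-\Pi)\omega\|$ are at most $\eta=\sqrt{|B|\delta}$.

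Because $\Pi$ has rank one on $B$, there is a number $\vartheta_l$ such that $\|q_l^{(r)}\Pi\varphi\|=\vartheta_l\|\Pi\varphi\|$ for every vector $\varphi$. Suppose $\eta\le1/2$. Taking $\varphi=\omega$ and using $q_l\omega=0$ gives $\vartheta_l\le2(\varepsilon_r+\eta)$. Taking $\varphi=\psi$ then gives

$$\|q_l\psi\|\le\varepsilon_r+\eta+\vartheta_l\le3(\varepsilon_r+\eta).$$

The final bound is trivial if $\eta>1/2$. Summing over $l$ yields $1-Z\le Cr(\varepsilon_r^2+r\delta)$. The choice $r=\lceil1+C\Lambda t+\ln(1/\delta)\rceil$ proves Eq. (12). If $\delta=0$, we let $r\to\infty$.

*Proof of Eqs. (13)–(15).*— Spin-flip symmetry gives $p_2=(1-|m|)/2$, where $m=\langle\sigma_l^x(t)\rangle$ in the bulk. On $z^{\otimes N}$, transpositions act trivially, and each term $\sigma^z\sigma^z$ flips two spins in the $x$ basis.

To first order in $t$, the three such terms in $V_i$ create three orthogonal states of amplitude $|b|t$. Each has a flipped spin in the chain, so Eq. (19) gives $1-Z=3b^2t^2+O(t^3)$. A given spin belongs to two bonds and is flipped with probability $2b^2t^2+O(t^3)$. The remainders are uniform in $N$, since they involve only local commutators. This proves Eq. (13).

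For $J=0$, all terms commute, and

$$W_i=e^{ibt(\sigma_0^z\sigma_{i-1}^z+\sigma_0^z\sigma_i^z-\sigma^z_{i-1}\sigma^z_i)}=e^{ibt}(1+\zeta\pi_i),\qquad\zeta=e^{-4ibt}-1 .$$

Here $\pi_i$ projects on the configurations in which both neighbors are opposite to the auxiliary spin. In $z^{\otimes N}$, we have $\langle\pi_i\rangle=1/4$. The expectation $\langle\pi_i\pi_j\rangle$ is $1/8$ for $|i-j|=1$ and $1/16$ for $|i-j|\ge2$.

Using $|\zeta|^2=-2\,\mathrm{Re}\,\zeta=4\sin^22bt$, Eq. (18) gives, for every $N$ and $1<i,j<N$,

$$G_{ij}(t)=\begin{cases}1-\frac12\sin^22bt,&|i-j|=1,\\[2pt]1-\frac34\sin^22bt,&|i-j|\ge2 .\end{cases}$$

Each of the two neighbors of a spin multiplies its transverse magnetization by $\cos2bt$, so $m=\cos^22bt$. This proves Eq. (14).

Now let $\hat S_P=\sum_l\hat P_{l,l+1}$. By Duhamel's formula, turning on $J$ changes an expectation value by at most $Jt\sup_s\|[\hat S_P,O^0(s)]\|$, where $O^0(s)$ is the observable evolved with $J=0$. For $O=\sigma^x_l$, the evolved operator touches four bonds. The commutator has norm at most $8$, which gives the bound on $p_2$.

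For $O=D_i^\dagger D_j$, we have $O^0=D_i^\dagger XD_j$, where $X=W_i^\dagger W_j$ touches at most six bonds of the shortened chain. Moreover, $D_i\hat S_PD_i^\dagger=\hat S_P'+v_i$ with $\|v_i\|\le3$. Therefore

$$\|[\hat S_P,O^0]\|\le\|[\hat S_P',X]\|+\|v_i\|+\|v_j\|\le12+3+3,$$

which completes the proof of Eq. (15).

*Proof of Eq. (16).*— For $b=-J$, Eq. (3) becomes $h=-2J|T\rangle\langle T|$, with $|T\rangle=(|\!\uparrow\downarrow\rangle+|\!\downarrow\uparrow\rangle)/\sqrt2$. Energy conservation fixes the mean number of bonds in the state $T$ at its initial value $1/2$.

Group the sites into $N/2$ adjacent pairs. The total raising operator is $S^+=\sqrt2\,(B_\uparrow+B_\downarrow^\dagger)$, where $B_\sigma=\sum_{\rm pairs}|\sigma\sigma\rangle\langle T|$. The Cauchy-Schwarz inequality gives $\|B_\sigma\chi\|^2\le(N/2)(1/2)=N/4$.

The commutator $[B_\downarrow,B_\downarrow^\dagger]$ is bounded above by the number of $\downarrow\downarrow$ pairs, which is at most $N/4$. Hence $\|B_\downarrow^\dagger\chi\|^2\le N/2$. Since $S^z=0$,

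$$0\le\langle\mathbf S^2\rangle=\|S^+\chi\|^2\le2\Big(\sqrt{N/4}+\sqrt{N/2}\Big)^2<3N .$$

Equation (16) follows from $\hat\Gamma^{(2)}=\mathbf S^2+N(N-4)/4$.

Finally, let $J$ and $b$ be arbitrary and $\Lambda t=o(N)$. Choose $r=o(N)$ such that $\varepsilon_r\to0$. If $i$ is deep inside a domain, all the spins on which $W_i^{(r)}$ acts are equal. It then multiplies $D_i\chi_0$ by a phase that is constant throughout the domain.

The vectors $D_i\chi_0$ coincide within a domain and are orthogonal for different domains. By Eq. (18), $\mathcal G_N(x,y)$ tends to $1$ if $x$ and $y$ lie in the same half of the box, and to $0$ otherwise, just as at $t=0$. Equation (6) gives $n(k,t)-n(k,0)=o(\sqrt N)$.
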